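\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[$p$-adic valuations of two binomial sums]
{A short proof of Sun's theorem on $p$-adic valuations of two binomial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11B65; Secondary 05A10, 05A19, 11A07}

\begin{abstract}
Let $p$ be an odd prime and let $m\equiv4\pmod p$. Z.-W.~Sun proved that
\[
\frac1n\sum_{k=0}^{n-1}\frac{\binom{2k}k}{m^k}
\quad\text{and}\quad
\frac1n\sum_{k=0}^{n-1}\binom{n-1}k(-1)^k\frac{\binom{2k}k}{m^k}
\]
are $p$-integral, and determined them modulo $p^{\nu_p(m-4)}$ (with one
factor $3$ lost for the second sum when $p=3$). We give a short proof of
the whole theorem. One application of the Chu--Vandermonde identity writes
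both quantities as $p$-integral combinations of the numbers $t^j/(2j+1)$,
where $t=(4-m)/m$, and every assertion can be read off from the terms
$j=0,1$. As a by-product, for $p>3$ the first quantity has exactly the
same $p$-adic valuation as $\binom{2n}n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $\nu_p$ be the $p$-adic valuation on the
rationals. In 1992 Strauss, Shallit and Zagier \cite{SSZ} found that
\[
\nu_3\bigg(\sum_{k=0}^{n-1}\binom{2k}k\bigg)
=\nu_3\bigg(n^2\binom{2n}n\bigg)\qquad(n=1,2,3,\ldots).
\]
Guo and Zeng \cite[Conjectures 5.1--5.4]{GZ} later predicted congruences
for $\sum_{k<n}\binom{2k}kb^k$ modulo powers of the primes dividing
$4b-1$. Sun \cite{S11} deduced these from a theorem on the two sums
\[
S_n=\sum_{k=0}^{n-1}\frac{\binom{2k}k}{m^k}
\quad\text{and}\quad
T_n=\sum_{k=0}^{n-1}\binom{n-1}k(-1)^k\frac{\binom{2k}k}{m^k}.
\]
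That theorem is the main result of \cite{S11}, and our purpose is to give
it a simpler proof.

We call a rational number $x$ \emph{$p$-integral} if $\nu_p(x)\ge0$. For
rational $x$ and $y$, the congruence $x\equiv y\pmod{p^e}$ means
$\nu_p(x-y)\ge e$; for $e=\nu_p(0)=\infty$ it means $x=y$. The symbol
$[A]$ is $1$ or $0$ according as $A$ is true or false, and
$\delta_{p,3}=[p=3]$. The Catalan numbers are the integers
$C_k=\frac1{k+1}\binom{2k}k=\binom{2k}k-\binom{2k}{k+1}$.

Here is the theorem. Sun states it for integers $m$; allowing rational
$m$ costs nothing.

\begin{theorem}[{Sun \cite[Theorem 1.1]{S11}}]\label{main}
Let $p$ be an odd prime, and let $m$ be a rational number with
$e:=\nu_p(m-4)\ge1$. Let $n$ be a positive integer and put
$q=n/p^{\nu_p(n)}$. Then
\begin{gather}
\nu_p(S_n)\ge\nu_p(n)\quad\text{and}\quad\nu_p(T_n)\ge\nu_p(n),
\label{val}\\
\frac{S_n}n\equiv\frac{\binom{2n-1}{n-1}}{4^{n-1}}
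+\delta_{p,3}[3\mid n]\frac{m-4}3\binom{2q-1}{q-1}\pmod{p^e},
\label{Scong}\\
\frac{T_n}n\equiv\frac{C_{n-1}}{4^{n-1}}\pmod{p^{e-\delta_{p,3}}}.
\label{Tcong}
\end{gather}
In particular, for every positive integer $a$,
\begin{gather}
\frac{S_{p^a}}{p^a}\equiv1+\delta_{p,3}\frac{m-4}3\equiv\frac{m-1}3
\pmod p,\label{Spow}\\
\frac{T_{p^a}}{p^a}\equiv-1\pmod p\qquad\text{if }p\ne3.\label{Tpow}
\end{gather}
\end{theorem}

The same argument sharpens the first inequality in \eqref{val}.

\begin{theorem}\label{exact}
Under the hypotheses of Theorem \ref{main},
\begin{equation}\label{sharp}
\nu_p(S_n)\ge\nu_p\bigg(n\binom{2n}n\bigg).
\end{equation}
The inequality is strict if and only if $p=3$ and
$(n-1)(m-4)\equiv3\pmod9$.
\end{theorem}

For $p>3$ this turns the lower bound of \cite[Conjecture 5.1]{GZ} into an
exact formula.

\begin{corollary}
If $b$ is an integer and $p>3$ is a prime factor of $4b-1$, then
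\[
\nu_p\bigg(\sum_{k=0}^{n-1}\binom{2k}kb^k\bigg)
=\nu_p\bigg(n\binom{2n}n\bigg)\qquad(n=1,2,3,\ldots).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{exact} with $m=1/b$, noting that $m-4=(1-4b)/b$ and
$p\nmid b$.
\end{proof}

Let us compare our proof with earlier work. Sun converts $S_n$ into a sum
over a Lucas sequence $(u_k)$ by an identity of Sun and Tauraso, and
proves a congruence for $u_k/k$. For $p=3$ he must then evaluate a sum of
binomial coefficients over a residue class modulo $3$. He passes from
$S_n$ to $T_n$ by a constant-term argument and binomial inversion, and
finishes with the Chu--Vandermonde identity. Of these steps we need only
the last. We also keep two small facts from his proof, namely parts (ii)
and (iii) of Lemma \ref{small} below. We know of no other proof of the
full theorem: the later papers \cite{ZP} and \cite{S16} still treat
general $m$ through Lucas sequences.

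The closest precedents for our method concern $m=1$ and $p=3$. The idea
of dividing $S_n$ by $n\binom{2n}n$ and expanding the quotient
$3$-adically goes back to Zagier's solution in \cite{SSZ}, and Mattarei
\cite{M} derives an explicit expansion of this kind in powers of $-3$.
Zhang and Pan \cite[Section 4]{ZP} expand $T_n$ in powers of $1-4/m$ by
the Chu--Vandermonde identity; their computation is the case $z=n-1$ of
\eqref{CV} below. They apply it at $m=1$, where they also bring out the
denominators $2j+1$, accompanied by quotients of products that they
estimate $3$-adically. Formula \eqref{CV} itself is an instance of the
classical transformation $x\mapsto1-x$ of a terminating hypergeometric
series. What we add is the observation that this one formula covers both
sums, and that in both cases the $j$th coefficient is $n/(2j+1)$ times a
visibly $p$-integral product of binomial coefficients. This settles all
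$m$, $n$ and $p$ together.

Section 2 contains the two expansions and three elementary facts.
Theorem \ref{main} is deduced from them in Section 3, and
Theorem \ref{exact} in Section 4.

\section{Some Lemmas}

As usual, $\binom xk=x(x-1)\cdots(x-k+1)/k!$, and empty products equal
$1$. The Chu--Vandermonde identity is
$\sum_{i=0}^r\binom xi\binom y{r-i}=\binom{x+y}r$, valid for all $x,y$
and all integers $r\ge0$.

\begin{lemma}\label{expand}
Let $m\ne0$ and $t=(4-m)/m$. For every positive integer $n$,
\begin{align}
\frac{S_n}n&=\frac{\binom{2n-1}{n-1}}{4^{n-1}}
\sum_{j=0}^{n-1}\binom{n-1}j\frac{t^j}{2j+1},\label{Sexp}\\
\frac{T_n}n&=-2\sum_{j=0}^{n-1}\binom{n-j-3/2}n\binom{n-1}j
\frac{t^j}{2j+1}.\label{Texp}
\end{align}
The term $j=0$ on the right of \eqref{Texp} equals $C_{n-1}/4^{n-1}$.
\end{lemma}

\begin{proof}
Put $\alpha=-1/2$, so that $\binom\alpha k=\binom{2k}k/(-4)^k$, and let
\[
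F(z)=\sum_{k=0}^{n-1}\binom z{n-1-k}\binom\alpha k(1+t)^k.
\]
Since $1+t=4/m$, we have $F(-1)=(-1)^{n-1}S_n$ and $F(n-1)=T_n$. Expand
$(1+t)^k$ and use
$\binom\alpha k\binom kj=\binom\alpha j\binom{\alpha-j}{k-j}$. The
Chu--Vandermonde identity then gives
\begin{equation}\label{CV}
\begin{split}
F(z)&=\sum_{j=0}^{n-1}\binom\alpha jt^j
\sum_{k=j}^{n-1}\binom{\alpha-j}{k-j}\binom z{n-1-k}\\
&=\sum_{j=0}^{n-1}\binom\alpha j\binom{\alpha+z-j}{n-1-j}t^j.
\end{split}
\end{equation}
The coefficient of $t^j$ is a fraction with denominator $j!\,(n-1-j)!$
and numerator
\[
\begin{cases}
\alpha\cdots(\alpha-j+1)\times(\alpha-j-1)\cdots(\alpha-n+1)
&\text{if }z=-1,\\
(\alpha+n-1-j)\cdots(\alpha+1)\times\alpha\cdots(\alpha-j+1)
&\text{if }z=n-1.
\end{cases}
\]
The single extra factor $\alpha-j=-(2j+1)/2$ completes each numerator to
a run of $n$ consecutive factors, with product $n!\binom\alpha n$ or
$n!\binom{\alpha+n-1-j}n$ respectively. So the two coefficients are
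\[
-\frac{2n}{2j+1}\binom{n-1}j\binom\alpha n
\quad\text{and}\quad
-\frac{2n}{2j+1}\binom{n-1}j\binom{n-j-3/2}n.
\]
As $2(-1)^n\binom\alpha n=\binom{2n-1}{n-1}/4^{n-1}$, we obtain
\eqref{Sexp} and \eqref{Texp}. By \eqref{CV}, the term $j=0$ in
\eqref{Texp} is
\[
\frac1n\binom{n-3/2}{n-1}=\frac{(-1)^{n-1}}n\binom{-1/2}{n-1}
=\frac{C_{n-1}}{4^{n-1}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{small}
Let $p$ be an odd prime and $n$ a positive integer.

{\rm(i)} If $x$ is $p$-integral, then so is $\binom xn$.

{\rm(ii)} If $\nu_p(t)\ge1$ and $j\ge2$, then
$\nu_p(t^j/(2j+1))\ge\nu_p(t)$.

{\rm(iii)} If $q=n/p^{\nu_p(n)}$, then
$\binom{2n-1}{n-1}\equiv\binom{2q-1}{q-1}\pmod p$.
\end{lemma}

\begin{proof}
(i) Take an integer $y\equiv x\pmod{p^{\nu_p(n!)}}$. To this modulus,
$x(x-1)\cdots(x-n+1)\equiv n!\binom yn\equiv0$.

(ii) Since $2j+1<3^j\le p^j$, we have
$\nu_p(2j+1)\le j-1\le\nu_p(t^{j-1})$.

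(iii) Compare the coefficients of $X^n$ in
$(1+X)^{2n}\equiv(1+X^{n/q})^{2q}\pmod p$, and divide by $2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

As $m\equiv4\not\equiv0\pmod p$, the number $t=(4-m)/m$ has valuation
$e$. In \eqref{Sexp} and \eqref{Texp}, each $t^j/(2j+1)$ has a
$p$-integral coefficient, by Lemma \ref{small}(i). Hence the terms with
$j\ge2$ have valuation at least $e$, by Lemma \ref{small}(ii), and those
with $j=1$ have valuation at least $\nu_p(t/3)=e-\delta_{p,3}\ge0$. This
proves \eqref{val} and \eqref{Tcong}, and also gives
\[
\frac{S_n}n\equiv\frac{\binom{2n-1}{n-1}}{4^{n-1}}
+\frac{m-4}3\cdot\frac{(1-n)\binom{2n-1}{n-1}}{4^{n-1}m}\pmod{p^e}.
\]
If $p>3$, the last term vanishes modulo $p^e$, and \eqref{Scong} follows.
If $p=3$, then $(m-4)/3$ has valuation $e-1$, so we need the last
fraction only modulo $3$. Its denominator is $1$ modulo $3$. When
$3\mid n$, its numerator is $\binom{2q-1}{q-1}$ modulo $3$, by
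Lemma \ref{small}(iii). When $3\nmid n$, its numerator
$(1-n)(2n-1)C_{n-1}$ is divisible by $3$, because $1-n$ or $2n-1$ is.
Thus \eqref{Scong} holds for $p=3$ too.

Finally let $n=p^a$, so that $q=1$. By Fermat's little theorem and
Lemma \ref{small}(iii),
\[
4^{n-1}\equiv1,\qquad\binom{2n-1}{n-1}\equiv1,\qquad
C_{n-1}=\frac{\binom{2n-1}{n-1}}{2n-1}\equiv-1\pmod p.
\]
So \eqref{Scong} gives the first congruence in \eqref{Spow}, and
\eqref{Tcong} gives \eqref{Tpow}. The second congruence in \eqref{Spow}
holds because $(m-1)/3=1+(m-4)/3$, and $(m-4)/3\equiv0\pmod p$ when
$p>3$. \qed

\section{Proof of Theorem \ref{exact}}

By \eqref{Sexp} and Lemma \ref{small}(ii),
\[
\frac{2^{2n-1}S_n}{n\binom{2n}n}\equiv1-\frac{(n-1)(m-4)}{3m}\pmod{p^e}.
\]
The right side is $p$-integral, which proves \eqref{sharp}, and the
inequality is strict exactly when this side vanishes modulo $p$. For
$p>3$ it is $1$ modulo $p$. For $p=3$ it is $1-(n-1)(m-4)/3$ modulo $3$,
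which vanishes if and only if $(n-1)(m-4)\equiv3\pmod9$. \qed

\end{document}
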